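\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,hyperref,tcolorbox}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\tphi}{\widetilde\varphi}

\begin{document}

\title[A series test for the speed of excited random walks]{A series test for the speed of excited random walks with unbounded steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

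\begin{abstract}
We consider multi-excited random walks on $\Z$ in which all steps, excited or not, may be unbounded in both directions. The excited steps need only a first moment, and the other steps are centred with a finite third moment. We prove that the speed exists, and that it is positive if and only if the total drift $\delta$ exceeds $2$ and an explicit series converges. No regularity of the tails is assumed, and all critical cases are decided. The test shows in particular that long forward steps can destroy ballisticity while $\delta$ and the law of the backward steps stay fixed. The proof uses a family of multiplicative martingales in place of branching processes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An excited random walk is biased during its first few visits to each site and unbiased afterwards. The model is due to Benjamini and Wilson \cite{BW}, and to Zerner \cite{Z} in the case of several cookies per site. For nearest-neighbour walks on $\Z$, the total drift $\delta$ per site determines the behaviour. The walk is transient to the right exactly when $\delta>1$, and it has positive speed exactly when $\delta>2$ \cite{Z,BS,KZ08}. Limit laws can be found in \cite{KM} and in the survey \cite{KZ13}.

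Davis and Peterson \cite{DP} proved the transience criterion when the excited steps are integrable and the unexcited steps are bounded. They conjectured that the speed exists and is positive if and only if $\delta>2$ \cite[Conjecture 1.8]{DP}. They also left open whether the boundedness assumption can be removed. Collevecchio, Hamza and Nguyen \cite{CHN} obtained the existence of the speed, and a sufficient condition for its positivity, for a class of walks with bounded forward steps. The work closest to ours is that of Nguyen \cite{N}, who used multi-type branching processes to prove the conjecture for steps in $\{-L,\dots,-1,1\}$. Here we remove this restriction on the steps and find the exact criterion.

\subsection{Description of the model and the main result}
Fix $M\in\N=\{1,2,\dots\}$ and probability measures $q_1,\dots,q_M,\nu$ on $\Z$. The walk $(X_t)_{t\ge0}$ starts at $0$. Given the past, the step following its $j$-th visit to a site has law $q_j$ if $j\le M$, in which case we say that a cookie is eaten. It has law $\nu$ if $j>M$. The following hypothesis is always in force.

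\begin{tcolorbox}
\begin{assumption}\label{A}
\begin{itemize}
\item[i.] The law $\nu$ has mean zero and a finite third absolute moment, and its support generates $\Z$.
\item[ii.] Each $q_j$ has a finite positive mean, and $q_j((-\infty,0])>0$.
\end{itemize}
\end{assumption}
\end{tcolorbox}

The total drift, its truncation and the backward tail are
\[
\delta=\sum_{j=1}^M\sum_{i\in\Z} i\,q_j(i),\qquad
\delta_n=\sum_{j=1}^M\sum_{i\in\Z}(i\wedge n)\,q_j(i),\qquad
F(n)=\sum_{j=1}^M q_j((-\infty,-n]).
\]
Write $\delta=k+\theta$ with $k=\lfloor\delta\rfloor$. Put $\Lambda(x)=\sum_{1\le m\le x}\delta_m/m$ and $w(x)=x^ke^{-\Lambda(x)}$, and let
\[
g(n)=w(n)\Big(1+\sum_{s=1}^n\frac{F(s)}{w(s)}\Big)\quad\text{if }\theta>0,\qquad
g(n)=w(n)\Big(\sum_{s=1}^n\frac{w(s)}{s}\Big)^{-1}\quad\text{if }\theta=0.
\]

\begin{tcolorbox}
\begin{theorem}\label{main}
Under Assumption \ref{A}, $X_t/t$ converges almost surely to a constant $v\in[0,\infty)$. Moreover, $v>0$ if and only if
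\begin{equation}\label{test}
\delta>2\qquad\text{and}\qquad\sum_{n=1}^\infty\big(nF(n)\big)^{k-1}g(n)<\infty .
\end{equation}
\end{theorem}
\end{tcolorbox}

In the setting of \cite{N} the series is a finite sum, so the main theorem of that paper is a special case. For every $\delta>2$, however, there are laws for which the series diverges. A logarithmic moment of the forward steps makes the test simpler.

\begin{corollary}\label{cor}
Let $\delta>2$ and $\sum_j\sum_{i\ge1}q_j(i)\,i\log i<\infty$. Then $v>0$ if and only if the series with the following general term converges:
\[
\begin{cases}
(nF(n))^{k-1}/\log (n+1) &\text{if }\theta=0,\\
n^{-\theta}(nF(n))^{k-1} &\text{if }0<\theta<1/k,\\
n^{-\theta}(nF(n))^{k-1}\sum_{s\le n}s^\theta F(s) &\text{if }\theta=1/k,\\
(nF(n))^{k} &\text{if }1/k<\theta<1 .
\end{cases}
\]
\end{corollary}

\begin{remark}
(a) The four cases have different critical behaviour. Suppose that $F(n)\asymp n^{-\alpha}(\log n)^{-\beta}$ with $\alpha=1+\max\{\frac{1-\theta}{k-1},\frac1k\}$. Then $v>0$ if and only if $\beta$ exceeds $0$, $\frac1{k-1}$, $\frac2k$ and $\frac1k$, respectively.

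(b) The forward steps cannot be dropped from \eqref{test}. Take $\delta=3$ and $F(n)\asymp n^{-3/2}(\log n)^{-1/8}$. If the forward steps are bounded, then $v>0$. If instead $\delta-\delta_n\asymp(\log n)^{-1/2}$, then $g(n)\ge c(\log n)^{-1/2}$ by \eqref{Gbound} below, and $v=0$.

(c) As in \cite{N}, the stacks are identical and every cookie has positive drift. We do not treat the random stacks allowed in \cite{DP}, and we do not know whether a second moment of $\nu$ would suffice.
\end{remark}

\subsection{Summary of the proof of Theorem \ref{main}}
A passage of the walk through a region uses up one unit of drift per site. This idea comes from Zerner's work on the leftover environment \cite{Z}, and was developed in \cite{AO}. With probability about $(nF(n))^{k-1}$, long backward jumps force $k$ passages through a region of length $n$. The last passage then takes a time of order $n^2$ with probability about $g(n)$. This explains the terms of \eqref{test}.

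In Section \ref{s2} we attach a supermartingale to each site $r>0$. It is a multiplicative form of the drift martingale of \cite{Z,DP}. Summing over the sites that still hold a cookie bounds the tail of the local time at $0$. In Section \ref{s3} we condition on finitely many backward jumps, compute the drift that is left over, and bound from below the probability that the walk is trapped. The mixture over $r$ used there is a discrete relative of the martingales of Az\'ema and Yor \cite{AY}. Section \ref{s4} combines these estimates. Slow crossings of depleted regions were used earlier to prove zero speed in \cite{MPV}.

\section{Martingale structure of excited random walks}\label{s2}

The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on the step laws and on parameters already fixed. Let $\D=\{1,2,4,\dots\}$. With $\xi_j\sim q_j$, set
\[
a_n=n\big(F(n)-F(2n)\big),\quad h(x)=\sum_j\E\big[\xi_j^-(1\wedge \xi_j^-/x)\big],\quad h_+(x)=\sum_j\E\big[\xi_j^+(1\wedge \xi_j^+/x)\big].
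\]
All three tend to $0$. Also $xF(x)\le h(x)\asymp\sum_{m\in\D}(1\wedge m/x)a_m$, and $xh(x)$ is nondecreasing. The function $w$ is regularly varying of index $-\theta$. We use Potter's bounds and Karamata's theorem \cite[Section 1.5]{BGT} without comment. Since $0\le\sum_{d\ge1}(\delta_{d+s}-\delta_d)\le s(\delta-\delta_1)$ for $s\in\N$, we have, uniformly in $r,s\ge1$,
\begin{equation}\label{Lam}
\sum_{0<d<r}\frac{\delta_d}{d+s}=\Lambda(r+s)-\Lambda(s)+O(1).
\end{equation}
If $p\ge1$ and $(\omega_n/\omega_m)^{1/p}J(n,m)\lesssim\min(n/m,m/n)^c$, then Young's convolution inequality gives, for nonnegative terms,
\begin{equation}\label{Young}
\sum_{n\in\D}\omega_n\Big(\sum_{m\in\D}J(n,m)x_m\Big)^p\lesssim\sum_{m\in\D}\omega_mx_m^p .
\end{equation}
We have $g(n')\asymp g(n)$ for $n\le n'\le2n$, and $ng(n)\lesssim mg(m)$ for $n\le m$. Also $nF(n)=\sum_{m\in\D,\,m\ge n}(n/m)a_m$ for $n\in\D$. So for $k\ge2$ the series in \eqref{test} converges if and only if
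\begin{equation}\label{dy}
\sum_{n\in\D}n\,a_n^{k-1}g(n)<\infty .
\end{equation}

A cookie is a pair $b=(y_b,j)$, where $y_b\in\Z$ is its site and $j\le M$ is its rank. It carries an independent step $\xi_b\sim q_j$, and we write $\ell_b=\xi_b^-$. Steps taken without a cookie are called \emph{free}. Let $(\F_t)$ be the filtration of the walk, and put
\[
L_t(x)=\#\{t'<t:X_{t'}=x\},\qquad \tau_x=\inf\{t:X_t\ge x\}.
\]
A site $x>0$ is \emph{stocked} at time $t$ if $L_t(x)<M$. A \emph{record} is a position larger than all earlier ones.

We allow any \emph{admissible start}: $X_0\le0$, and at each negative site an initial part of the stack may have been removed. All estimates are uniform over such starts. A \emph{planting} $\Pi$ is a set of at most $k$ cookies together with prescribed negative values of their steps. We write $\P(\Pi)$ for the probability of these values and $\P^\Pi$ for the law conditioned on them.

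The successive steps of each rank form an i.i.d.\ sequence, and so do the free steps. The partial sums of the former tend to $+\infty$, and those of the latter have $\limsup$ equal to $+\infty$. Hence all $\tau_x$ are a.s.\ finite. The strong law also gives deterministic $\eps_n\to0$ such that a.s.
\begin{equation}\label{slln}
\liminf_{t\to\infty}\frac{X_t}t\ge0,\qquad \limsup_{t\to\infty}\frac1t\sum_{i<t}|X_{i+1}-X_i|\one_{\{|X_{i+1}-X_i|>n\}}\le\eps_n .
\end{equation}

We first construct a version of the potential kernel of $\nu$. Let $\sigma^2$ be the variance of $\nu$, and let $V(x)=\sum_i\nu(i)(x+i)^--x^-$. Then $V\ge0$, $\sum_xV(x)=\sigma^2/2$ and $\sum_x|x|V(x)<\infty$.

\begin{lemma}\label{pot}
There is $A:\Z\to\mathbb R$ such that $A(x)-x^-$ has finite total variation and
$\sum_i\nu(i)A(x+i)-A(x)=\frac{\sigma^2}2\one_{\{x=0\}}$.
\end{lemma}

\begin{proof}
The second difference of $V$ at $x$ is $\nu(-x)-\one_{\{x=0\}}$. As the support of $\nu$ generates $\Z$, the Fourier transform $\widehat V$ has no zero. By Wiener's lemma $1/\widehat V$ has an absolutely convergent Fourier series, and then so does its derivative $-\widehat V'/\widehat V^2$. Thus there is a real sequence $f$ with $\sum(1+|x|)|f(x)|<\infty$, $\sum f=1$ and $f*V=\frac{\sigma^2}2\one_{\{0\}}$. Take $A(x)=\sum_zf(z)(x-z)^-$. Its increments are $-\sum_{z>x}f(z)$, which gives the bound on the variation.
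\end{proof}

\begin{lemma}\label{green}
For $x\ne r$ and stopping times $S\le T$, on $\{S<\infty\}$,
\[
\E^\Pi[L_T(x)-L_S(x)\mid\F_S]\le\E^\Pi[L_T(r)-L_S(r)\mid\F_S]+C|x-r|.
\]
Moreover, on $\{S<\tau_x\}$ we have $\P(X_{\tau_x}>x+K\mid\F_S)\to0$ as $K\to\infty$, uniformly in $x$ and in the past.
\end{lemma}

\begin{proof}
The function $f=A(\cdot-x)-A(\cdot-r)$ has total variation $O(|x-r|)$. Hence the cookie steps after $S$ change $f(X_t)$ by a total of $O(|x-r|)$ in absolute mean. A free step from $y$ changes it by $\frac{\sigma^2}2(\one_{\{y=x\}}-\one_{\{y=r\}})$ in mean. Optional stopping and monotone convergence give the first claim.

In particular, the mean number of further visits to $x-d$ before $\tau_x$ is $O(d)$. So the probability in the second claim is at most $\sum_j\E(\xi_j-K)^++C\sum_{d\ge1}d\,\nu((d+K,\infty))$.
\end{proof}

Fix a large $s_0\in\D$. For $r\in\N$ and real $s\ge s_0$, define
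\[
\phi(x)=\phi^{r,s}(x)=s+\min\{(r-x)^+,r\},\qquad\tphi(x)=s+A(x-r)-A(x).
\]
The difference $\tphi-\phi$ and its total variation are bounded uniformly in $r,s$. So if $\epsilon_b$ denotes the absolute change of $\tphi-\phi$ from $y_b$ to $y_b+\xi_b$, then
\begin{equation}\label{err}
\epsilon_b\le C,\qquad\sum_b\E\epsilon_b\le C,\qquad 1/\tphi=1/\phi+O(\phi^{-2}).
\end{equation}
For $0<y<r$ and $d=r-y$ we have
\begin{equation}\label{incr}
\phi(y+i)-\phi(y)=-(i\wedge d)-(i^--y)^+ .
\end{equation}

Let $\mathcal G$ be the $\sigma$-field generated by all the $\ell_b$, and let $\mathbf P$ be either $\P^\Pi$ or $\P(\cdot\mid\mathcal G)$. Under $\mathbf P$ the $\xi_b$ are independent and $\mathbf E\xi_b^+\le C$. Set
\[
z_b=\frac{\mathbf E\,\tphi(y_b+\xi_b)}{\tphi(y_b)}\ge e^{-C/\phi(y_b)},\qquad Y_t=\tphi(X_t)\prod_{b\text{ eaten in the first $t$ steps}}z_b^{-1}.
\]

\begin{lemma}\label{super}
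For stopping times $S\le T$, on $\{S<\infty\}$,
\[
\mathbf E\big[Y_T\,e^{c(L_T(0)-L_S(0))/(r+s)};\ T<\infty,\ L_T(r)<M\bigm|\F_S\big]\lesssim Y_S .
\]
\end{lemma}

\begin{proof}
Only the free steps from $0$ and from $r$ change the conditional mean of $Y$. No free step is taken from $r$ while it is stocked. A free step from $0$ multiplies the mean by $1-\sigma^2/(2\tphi(0))$. Dividing $Y_t\one_{\{L_t(r)<M\}}$ by this factor at each such step therefore yields a nonnegative supermartingale. All but at most $M$ steps from $0$ are free.
\end{proof}

Let $T_n$ be the time at which $X_t=0$ and $L_t(0)=n$, so that $\{T_n<\infty\}=\{L_\infty(0)>n\}$. On this event let $\mathcal S\subset\N$ be the set of sites stocked at time $T_n$. For a large constant $C_1$, put
\[
D(r,s)=\exp\Big(-C_1\sum_{y\in\mathcal S,\ y<r}\frac1{r-y+s}\Big).
\]

\begin{lemma}\label{path}
If $s:\N\to[s_0,\infty)$ is $1$-Lipschitz and $r_0\ge0$, then on $\{T_n<\infty\}$,
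\[
\sum_{r\in\mathcal S,\ r>r_0}\frac{D(r,s(r))}{s(r)}\ge\frac1{C_1}\exp\Big(-C_1\sum_{y\in\mathcal S,\ y\le r_0}\frac1{s(y)}\Big).
\]
\end{lemma}

\begin{proof}
Let $Q(r)=\exp(-C_1\sum_{y\in\mathcal S,\,y<r}1/s(y))$. Since $r-y+s(r)\ge s(y)$, the term indexed by $r$ is at least $Q(r)/s(r)\ge(Q(r)-Q(r+1))/C_1$. The sum telescopes. Finally $Q(\infty)=0$, because $\mathcal S$ is cofinite and $s$ grows at most linearly.
\end{proof}

Write $\bar a_m=a_m+\one_{\{m=s_0\}}$.

\begin{proposition}\label{upper}
Fix $p\in\N$. Then
\begin{equation}\label{Q}
\P(T_n<\infty)\lesssim\sum e^{-cn/N}\Big(\frac Ns\Big)^pe^{\Lambda(s)-\Lambda(N)}\ \frac{s\,\bar a_{m_p}}{m_p}\prod_{i<p}\Big(1\wedge\frac{m_i}N\Big)\bar a_{m_i},
\end{equation}
where the sum is over $N,s,m_1,\dots,m_p\in\D$ with $N\ge s\ge s_0$ and $m_i\ge s/8$.

For $1\le\lambda\le n/s_0$, let $\mathcal E$ be the event that at least $p$ cookies satisfy $n/\lambda\le\ell_b\le\lambda n$ and $|y_b|\le\lambda n$. Let $\Delta$ be the ratio of the largest to the smallest of $n,N,s,m_1,\dots,m_p$. Then $\P(T_n<\infty,\mathcal E^c)$ obeys \eqref{Q} with the sum restricted to $\Delta\ge\lambda/8$.
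\end{proposition}

\begin{proof}
Take $\mathbf P=\P(\cdot\mid\mathcal G)$. Let $\hat z_b=z_b$ if $0<y_b<r$, let $\hat z_b=z_b\vee1$ otherwise, and let $Z(r,s)=\prod_b\hat z_b$. The lower bound on $z_b$ gives $D(r,s)\le Z(r,s)Y_{T_n}/\tphi(0)$.

Put $f_b(r)=(2\ell_b-|r-y_b|)^+$. For each $r$, a.s.\ only finitely many of these numbers are nonzero. Let $s(r)$ be the maximum of $s_0$ and the $p$-th largest of them. This function is $1$-Lipschitz and $\mathcal G$-measurable. Round it up to $\hat s(r)\in\D$. As $D(r,\cdot)$ is nondecreasing, Lemmas \ref{super} and \ref{path} yield
\begin{equation}\label{quen}
\P(T_n<\infty\mid\mathcal G)\lesssim\sum_{r\ge1}\sum_{s\in\D}s^{-1}e^{-cn/(r+s)}Z(r,s)\one_{\{\hat s(r)=s\}}.
\end{equation}
If $\hat s(r)=s>s_0$, we can mark $p$ cookies with $f_b(r)>s/2$ so that the last marked cookie and all unmarked cookies have $f_b(r)\le s$. If $\hat s(r)=s_0$, we mark the cookies with $f_b(r)>s_0$, of which there are at most $p-1$. We sum over the possible marks and use independence.

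Consider the unmarked cookies. If $0<y_b<r$ and $d=r-y_b$, then \eqref{err} and \eqref{incr} give
\[
\E\hat z_b\le1-\frac{\E[\xi_b\wedge d]}{d+s}+\frac C{(d+s)^2}+C\E\epsilon_b .
\]
If $y_b\le0$, then $\E\hat z_b\le1+C\E\epsilon_b$. If $y_b\ge r$ and $f_b(r)\le s$, then $\ell_b-(y_b-r)\le s$. So in this case $\E[\hat z_b;f_b(r)\le s]\le1+C\P(\ell_b>y_b-r)+C\E\epsilon_b$. By \eqref{Lam}, the unmarked cookies contribute at most $Ce^{\Lambda(s)-\Lambda(N)}$, where $N\in\D$ and $N\le r+s<2N$.

A marked cookie with $\ell_b\in[m,2m)$ has $m\ge s/8$, $|y_b-r|<4m$ and $\hat z_b\lesssim(m\wedge N)/s$. Summing over it gives at most $C(N/s)(1\wedge m/N)a_m$. If also $f_b(r)\le s$, then $\hat z_b\le C$, and for each value of $\ell_b$ there are $O(s)$ possible sites. The last marked cookie thus gives at most $Csa_m/m$. When $s=s_0$, the absent marks are accounted for by the term $\one_{\{m=s_0\}}$ in $\bar a_m$. Each $N$ corresponds to $O(N)$ values of $r$, so \eqref{Q} follows.

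If $\Delta<\lambda/8$, then $s>s_0$ and the marked cookies realize $\mathcal E$. The last claim follows on multiplying \eqref{quen} by $\one_{\mathcal E^c}$.
\end{proof}

\section{Excited random walks with prescribed backward jumps}\label{s3}

In this section we assume that
\begin{equation}\label{poly}
h(x)\lesssim x^{-\eta}\quad\text{for some }\eta\in(0,1).
\end{equation}
This will be verified before each application. Fix a planting $\Pi$, and let $\phi=\phi^{r,s}$. For $b\notin\Pi$, with $d=r-y_b$, put
\[
\kappa_b=\frac{(\E[\xi_b\wedge d])^+}{d+s}\,\one_{\{0<y_b<r\}}.
\]
Since the means are positive, the positive part matters for only boundedly many $d$. For $b\in\Pi$ put $\rho_b=\phi(y_b-\ell_b)/\phi(y_b)\in[1,(r+s)/s]$. Define
\[
W_t=W_t^{r,s}=\frac{\phi(X_t)}{\phi(0)}\prod_{b\notin\Pi}e^{\kappa_b}\prod_{b\in\Pi}\rho_b^{-1},
\]
where the products are over the cookies eaten in the first $t$ steps. Thus $W_0=1$, and planted steps do not change $W$. By \eqref{Lam}, if $C_1$ is large enough, then on $\{T_n<\infty\}$,
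\begin{equation}\label{DW}
D(r,s)\lesssim W_{T_n}\,e^{\Lambda(s)-\Lambda(r+s)}\prod_{b\in\Pi\text{ eaten before }T_n}\rho_b .
\end{equation}

\begin{lemma}\label{WY}
If $s\ge s_0\vee r^{1-\eta}$, then Lemma \ref{super} holds under $\P^\Pi$ with $W$ in place of $Y$.
\end{lemma}

\begin{proof}
We show that $W_t\asymp Y_t/\phi(0)$. As $z_b\asymp\rho_b$ on $\Pi$, it suffices to bound $\sum_{b\notin\Pi}|\log z_b+\kappa_b|$. Use \eqref{err} to pass from $\tphi$ to $\phi$. The sites $y\le0$ contribute $O(1+\sum_j\E\xi_j^+)$. The sites $y\ge r$ contribute $O(1+rh(r)/s)$. By \eqref{incr}, the sites $0<y<r$ also contribute $O(1+rh(r)/s)$, since $(z_b-1)^2\lesssim(d+s)^{-2}$ there. Finally, $rh(r)\lesssim s$.
\end{proof}

For $\Pi\ne\emptyset$, let $\zeta$ be the time at which the walk is about to eat the last remaining cookie of $\Pi$. Set $\zeta=\infty$ if some cookie of $\Pi$ is never eaten.

\begin{lemma}\label{tail}
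If $1\le|\Pi|<\delta$, then $\P^\Pi(L_\zeta(x)>n)\lesssim n^{-c}$ for all $x\ge0$ and $n\ge1$.
\end{lemma}

\begin{proof}
By translation take $x=0$. On the event in question $T_n<\zeta$, so at most $|\Pi|-1$ planted cookies are eaten before $T_n$. Apply Lemma \ref{path} with $s=s(r)=s_0+r^{1-\eta}$, then \eqref{DW} and Lemma \ref{WY}. The probability is at most a constant times
\[
\sum_{r\ge1}\frac1s\Big(\frac{r+s}s\Big)^{|\Pi|-1}e^{\Lambda(s)-\Lambda(r+s)}e^{-cn/(r+s)}
\lesssim\sum_{r\ge1}r^{-1-\eta(\delta-|\Pi|)/2}e^{-cn/r}.\qedhere
\]
\end{proof}

\begin{proposition}\label{stable}
If $1\le|\Pi|<\delta$, then for all $r\in\N$ and $s\ge s_0$,
\[
\P^\Pi\Big(\sup_{t\le\zeta}|\log W_t|>1\Big)\lesssim h_+(s)+s^{-c},\qquad
\P^\Pi\big(W_{t+1}>2W_t\text{ for some }t<\zeta\big)\lesssim s^{-c}.
\]
\end{proposition}

\begin{proof}
Let $S=\zeta\wedge\inf\{t:L_t(r)>\sqrt s\}$. By Lemma \ref{tail}, $\P^\Pi(S<\zeta)\lesssim s^{-c}$, so it is enough to work up to time $S$. For $0\le x<r$, apply Lemma \ref{green} at the time when $L_t(x)$ first exceeds $\sqrt{\phi(x)}$, and use Lemma \ref{tail}. For the other sites, use Lemma \ref{green} to compare with $r$ or with $0$. This gives
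\begin{equation}\label{occ}
\E^\Pi L_S(x)\lesssim
\begin{cases}
\phi(x)^{1-c},&0\le x<r,\\
\sqrt s+x-r,&x\ge r,\\
(r+s)^{1-c}+|x|,&x<0.
\end{cases}
\end{equation}
A step that is not planted changes $\log W$ by $\log(1+U)+\kappa$. Here $U$ is the relative change of $\phi$, and $\kappa$ is $\kappa_b$ for a cookie $b$ and $0$ for a free step. Define the cost of the step, conditionally on the past, as
\[
\chi=\P(|U|>\tfrac12)+\E[U^2;|U|\le\tfrac12]+\big|\E[U;|U|\le\tfrac12]+\kappa\big| .
\]
The variable $\log(1+U)\one_{\{|U|\le1/2\}}+\kappa$ has conditional mean and variance $O(\chi)$. By the inequalities of Markov and Doob, $\P^\Pi(\sup_{t\le S}|\log W_t|>1)$ is at most a constant times the expected total cost before $S$. We always have $\chi\lesssim\E[U^2\wedge|U|]+|\E U+\kappa|$. When $\kappa=0$ we also have $\chi\lesssim\E[1\wedge|U|]$.

A free step from $x\in(0,r)$ costs $O\big((V(x-r)+V(x))/\phi(x)+\phi(x)^{-2}\big)$. From $x\ge r$ it costs $O(V(x-r)/s)$, and from $x\le0$ it costs $O(V(x)/(r+s))$. By \eqref{occ}, the expected total cost of the free steps is $O(s^{-c})$.

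The cookies at sites $y\ge r$ cost $O(h(s))$ in total, and those at sites $y\le0$ cost $O(h_+(s))$. By \eqref{incr}, the remaining cookies cost at most a constant times
\[
\frac1s+\sum_{0<d<r}\bigg(\sum_j\E\Big[1\wedge\frac{(\xi_j^+)^2}{(s+d)^2}\Big]+\frac{h(s+d)+h(r-d)}{s+d}\bigg)\lesssim h_+(s)+s^{-\eta}.
\]
For the term with $h(r-d)$ we used the rearrangement inequality and $\sum_{d\ge1}d^{-\eta}/(s+d)\lesssim s^{-\eta}$. This proves the first bound.

If $W_{t+1}>2W_t$, then $U>1/2$, as $s_0$ is large. Forward cookie steps have $U\le0$, and they alone produced the terms $h_+(s)$. The second bound follows.
\end{proof}

Now fix a constant $s_1\ge s_0$. Given a stopping time $S$, we measure the drift left near $r$ by
\[
K_r(d)=\sum_b\frac{(\E[\xi_b\wedge(r-y_b)])^+}{r-y_b+s_1},
\]
where the sum is over the cookies present at time $S$ with $0<r-y_b<d$.

\begin{lemma}\label{left}
Let $X_0=0$, and suppose that $y_b-\ell_b<r\le y_b$ for all $b\in\Pi$. Suppose also that $\zeta<\infty$ and $\sup_{t\le\zeta}|\log W_t^{r,s_1}|\le1$. Let $\Pi'$ be $\Pi$ without the cookie eaten last. Then at time $S=\zeta+1$,
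\[
e^{-K_r(d)}\asymp d\,e^{-\Lambda(d)}\prod_{b\in\Pi'}\big(d\wedge(r-y_b+\ell_b)\big),\qquad1\le d\le r .
\]
\end{lemma}

\begin{proof}
Call $\kappa_b$ the mass of $b$. The initial mass in $(r-d,r)$ is $\Lambda(d)+O(1)$. The planted steps cut the path up to time $\zeta$ into passages. These start at $0$ and at the points $y_b-\ell_b$, $b\in\Pi'$, and each ends in $[r,\infty)$. It suffices to show that a passage starting at $r-R$ eats mass $\log(d\wedge R)+O(1)$ in $(r-d,r)$.

The bound on $W$ has three consequences within a passage. The mass eaten after time $t$ is $\log\phi(X_t)+O(1)$. After time $t$, the value of $\phi(X)$ never exceeds $e^2\phi(X_t)$. Each step changes $\phi(X)$ by a bounded factor.

For the upper bound, apply the first fact at the start of the passage and at its first time in $(r-d,\infty)$. For the lower bound we may assume $d\ge e^2s_1$. Let $t$ be the first time in the passage with $\phi(X_t)\le e^{-2}d$. Then $\phi(X_t)\gtrsim d\wedge R$, and the rest of the passage stays in $(r-d,\infty)$.
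\end{proof}

\begin{proposition}\label{trap}
Let $n$ be large. Under $\P$, let $S$ be a stopping time, and let $\alpha_r\ge0$, $n/4\le r\le n/2$, be $\F_S$-measurable. On the event that $S<\infty$, $-2n<X_S\le0$ and $\alpha\not\equiv0$,
\[
\P\big(-4n<X_t<n/2\text{ for }S\le t\le S+16n^2\bigm|\F_S\big)\gtrsim
\frac{\sum_r\alpha_re^{-K_r(r)}}{\max_{x:\,\alpha_x>0}\sum_{r\ge x}\alpha_re^{-K_r(r-x)}} .
\]
\end{proposition}

\begin{proof}
Let $N=4n$ and $\Phi(d)=\frac N\pi\sin(\pi d/N)\one_{\{0\le d\le N\}}$, and take an integer $d\in(0,N)$. For $\xi\sim\nu$ we have $\E\cos(\pi\xi/N)\ge1-CN^{-2}$ and $|\E\sin(\pi\xi/N)|+\P(|\xi|>N)\lesssim N^{-3}$. Therefore $\E\Phi(d-\xi)\ge e^{-C/N^2}\Phi(d)$. For $\xi\sim q_j$ we claim that
\begin{equation}\label{sine}
\frac{\E\Phi(d-\xi)}{\Phi(d)}\ge\exp\Big(-\frac{(\E[\xi\wedge d])^+}{d+s_1}-\gamma_d\Big),\qquad\text{with }\gamma_d\ge0,\ \sum_{0<d<N}\gamma_d\le C.
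\end{equation}
For every $i$ we have $\Phi(d-i)\ge\Phi(d)-i\Phi'(d)-C|i|(1\wedge|i|/N)$. If $d>3N/4$, then $\Phi'(d)<-1/2$, and the ratio is at least $1$ because $\E\xi>0$. If $N/2<d\le3N/4$, it is at least $1-C/N$. If $d\le N/2$, replace $\xi$ by $\xi\wedge d$, and use $0\le\Phi'(d)/\Phi(d)\le1/d$ and $|\Phi''|\lesssim d/N^2$ on $(0,d)$. The ratio is then at least
\[
1-(\E[\xi\wedge d])^+/d-Cd/N^2-Ch(N)/d .
\]
It is also at least $c$, since $q_j((-\infty,0])>0$. Taking logarithms and replacing $1/d$ by $1/(d+s_1)$ costs $O(d^{-2})$. Now \eqref{sine} follows from \eqref{poly}.

Multiply $\Phi(r-X_t)$ by the inverse of the relevant lower bound at each step after $S$, and kill it when the walk leaves $(r-N,r)$. The result is a submartingale whose initial value is of order $N$. Let $H$ be the event in the statement, and let $x^*$ be the maximum of the walk on $[S,S+N^2]$. No cookie to the right of $x^*$ is eaten in this period, and $K_r(N)\le K_r(r)+C$. Evaluating the submartingale at time $S+N^2$ gives
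\[
e^{-K_r(r)}\lesssim\E\big[e^{-K_r(r-x^*)};\ H,\ x^*<r\bigm|\F_S\big].
\]
Multiply by $\alpha_r$ and sum over $r$. To finish, use $K_r(r-x^*)\ge K_r(r-x)$, where $x$ is the first point beyond $x^*$ with $\alpha_x>0$.
\end{proof}

\section{Phase transition for the speed}\label{s4}

\subsection{The case of positive speed}

\begin{proposition}\label{finite}
If \eqref{test} holds, then $\E L_\infty(0)\le C$ for every admissible start.
\end{proposition}

\begin{proof}[Proof when $\theta>0$]
We must bound $\sum_{n\in\D}n\P(T_n<\infty)$. Proposition \ref{upper} with $p=k$ bounds it by a constant times
\[
\sum_{s\ge s_0}\frac1{w(s)}\Big(\sum_{m\ge s/8}\frac{s\,\bar a_m}m\Big)\sum_NNw(N)\Big(\sum_{m\ge s/8}\Big(1\wedge\frac mN\Big)\bar a_m\Big)^{k-1},
\]
with all indices in $\D$. The index of regular variation of $Nw(N)$ lies in $(0,k-1)$. So by \eqref{Young} the sum over $N$ is $O(\sum_{m\ge s/8}mw(m)\bar a_m^{k-1})$. The first bracket equals $sF(s/8)$ when $s>8s_0$. Exchanging the sums over $s$ and $m$ gives the bound $C\sum_{m\in\D}m\,\bar a_m^{k-1}g(m)$, which is finite by \eqref{dy}.
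\end{proof}

\begin{proof}[Proof when $\theta=0$]
Put $p=k-1\ge2$ and $G=1/g$. Here $w(n)\asymp\exp\sum_{m\le n}(\delta-\delta_m)/m$, and $\delta-\delta_m$ decreases to $0$. Hence $w$ and $G$ are slowly varying, $G(n)\to\infty$, and $G(n)\lesssim\log n$. By \eqref{dy} and \eqref{Young},
\begin{equation}\label{hsum}
\sum_{n\in\D}nh(n)^p/G(n)<\infty .
\end{equation}
In particular \eqref{poly} holds. Below, $n\in\D$ is large.

\emph{Step 1: choice of scales.} For $i\le u\le n$ we have $w(i)/w(n)\lesssim(i/u)^{\delta-\delta_u}$. Therefore
\begin{equation}\label{Gbound}
G(n)\lesssim1+\log(n/u)+(\delta-\delta_u)^{-1}.
\end{equation}
Let $\Gamma=e^{\eps_0G(n)}\le n^{C\eps_0}$. We take $\eps_0>0$ so small that the fixed powers of $\Gamma$ below are absorbed by the powers of $n$ coming from Section \ref{s3}. For small $\eps_0$, \eqref{Gbound} with $u=\lceil n/\Gamma^2\rceil$ also gives $\delta-\delta_u\lesssim1/G(n)$. Set $s=n/\Gamma$, $\bar s=n/\sqrt\Gamma$ and $\mathcal T=\D\cap[s,\bar s]$. Since $h_+(s)\le2(\delta-\delta_u)+Cu/s$, we obtain
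\begin{equation}\label{scales}
|\mathcal T|\asymp G(n),\qquad w\asymp w(n)\text{ on }[s,n],\qquad h_+(s)\lesssim1/G(n).
\end{equation}

\emph{Step 2: the complement of $\mathcal E$.} Put $\beta_m=m^{1/p}\bar a_m$. We have $(N/s')^pe^{\Lambda(s')-\Lambda(N)}\lesssim(s'/N)^{3/4}$ for $s'\le N$. So $n$ times the term of \eqref{Q} with indices $N,s',m_1,\dots,m_p$ is at most a constant times
\[
\frac nNe^{-cn/N}\Big(\frac{s'}N\Big)^{1/4}\frac{s'}{m_p}\prod_{i<p}\min\Big(\frac{m_i}N,\frac N{m_i}\Big)^{1/p}\prod_{i\le p}\beta_{m_i}
\lesssim\Delta^{-3\gamma}\sum_{i\le p}\beta_{m_i}^p,
\]
where $3\gamma=\min(1/4,1/p)$. Define $\mathcal E$ with $\lambda=G(n)^{1/\gamma}$. If $\Delta\ge\lambda/8$, then $\Delta^{-\gamma}\lesssim1/G(n)\lesssim\Delta^\gamma/G(m_i)$. For fixed $m_i$, the sum of $\Delta^{-\gamma}$ over all the other indices, including $n$, is bounded. Thus
\[
\sum_nn\,\P(T_n<\infty,\mathcal E^c)\lesssim\sum_{m\in\D}\beta_m^p/G(m)<\infty .
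\]

\emph{Step 3: reduction to a planting.} We have $\P(T_n<\infty,\mathcal E)\le\sum_\Pi\P(\Pi)\P^\Pi(T_n<\infty)$, where $\Pi$ ranges over the plantings of $p$ cookies that realize $\mathcal E$. For such a planting put
\[
R_b(r)=\min(r-y_b+\ell_b,r)\one_{\{y_b-\ell_b<r\le y_b\}},\qquad B_r=\frac{w(r)}{r^kw(n)}\prod_{b\in\Pi}R_b(r).
\]
We will show that
\begin{equation}\label{claim}
\P^\Pi(T_n<\infty)\lesssim\Gamma^{-1/4}+\frac1{G(n)}\sum_{r\ge1}B_re^{-cn/r}.
\end{equation}
Note that $\sum_\Pi\P(\Pi)\lesssim(\lambda nF(n/\lambda))^p\le(\lambda^3h(n))^p$ and $\sum_\Pi\P(\Pi)\prod_bR_b(r)\le(rh(r))^p$. As $\Gamma$ dominates every power of $G(n)$, \eqref{claim} implies
\[
n\,\P(T_n<\infty,\mathcal E)\lesssim\frac n{G(n)w(n)}\sum_{N\in\D}e^{-cn/N}w(N)h(N)^p .
\]
The sum over $n\in\D$ is $O(\sum_{N\in\D}Nh(N)^p/G(N))$, which is finite by \eqref{hsum}. Only \eqref{claim} remains to be proved.

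\emph{Step 4: two negligible events.} Write $T=T_n$. By Lemma \ref{tail}, $\P^\Pi(L_\zeta(0)>n/2)\lesssim\Gamma^{-1}$. Next consider the event that $T<\infty$ and $|\mathcal S\cap[1,\Gamma n]|<2\bar s$. Use Lemma \ref{path} with $r_0=\Gamma n$ and the function $r\mapsto\bar s+r^{1-\eta}$, then \eqref{DW} and Lemma \ref{WY}. Since $\rho_b\le2$ for $r>\Gamma n$, this event has probability at most $C\sum_{r>\Gamma n}(\bar s+r^{1-\eta})r^{-2}\lesssim\Gamma^{-1}$. Let $\mathcal A$ be the event that $T<\infty$ and neither of these two events occurs. On $\mathcal A$ we have $\zeta<T$.

\emph{Step 5: averaging over $\mathcal T$.} List $\mathcal S$ in increasing order. For $u\in\mathcal T$, let $\mathcal S_u$ consist of the elements numbered $u+1,\dots,2u$. These sets are disjoint. On $\mathcal A$ they lie in $[1,\Gamma n]$, where Lemma \ref{WY} applies to $W^{r,u}$ and $W^{r,s}$. For $r\in\mathcal S_u$ we have $D(r,u)\ge e^{-2C_1}$. Hence, by \eqref{DW} and \eqref{scales}, on $\mathcal A$,
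\begin{equation}\label{avg}
G(n)\lesssim\sum_{u\in\mathcal T}\sum_{r\in\mathcal S_u}B(r,u)W_T^{r,u},\qquad
B(r,u)=\frac{w(r+u)}{(r+u)w(n)}\prod_{b\in\Pi}\frac{u\rho_b}{r+u},
\end{equation}
where $\rho_b$ is computed from $\phi^{r,u}$. Let $I=\{r\le\Gamma n:R_b(r)\ge\bar s\text{ for all }b\in\Pi\}$. We bound the expectation on $\mathcal A$ of the double sum, in three parts.

First let $r\notin I$. Each factor of the product in $B(r,u)$ is at most $1$. One of them is $O(\bar s/(\bar s+r-y))$ for some $y<r$ in $\{0\}\cup\{y_b^+:b\in\Pi\}$. Also $w(N)e^{-cn/N}/(Nw(n))\lesssim(n(n+N))^{-1/2}$. By Lemma \ref{WY}, for each $u$ these terms have expectation at most
\[
C\sum_{i\ge1}\frac1{\sqrt{n(n+i)}}\,\frac{\bar s}{\bar s+i}\lesssim\Gamma^{-1/4}.
\]

Now let $r\in I$. Then $r\ge\bar s$ and $u\rho_b=u+R_b(r)$, so $B(r,u)\asymp B_r$. Let $S=S_{r,u}$ be the first time at which $|\log W^{r,u}|$ or $|\log W^{r,s}|$ exceeds $1$.

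Suppose that $S>\zeta$. The two processes are then comparable at time $\zeta+1$. The functions $\phi^{r,u}$ and $\phi^{r,s}$ are comparable at $X_{\zeta+1}$ and at $0$, and each $\kappa_b$ is no larger for $u$ than for $s$. Thus $W_T^{r,u}\lesssim W_T^{r,s}$. Since the sets $\mathcal S_u$ are disjoint, these terms, summed over all $u$, have expectation $O(\sum_rB_re^{-cn/r})$.

Suppose finally that $S\le\zeta$. On $\mathcal A$ we then have $L_T(0)-L_S(0)\ge n/2$. We always have $W_S^{r,u}\lesssim(r+u)/u\lesssim\Gamma^2$, and $W_S^{r,u}\le2e$ unless the last step more than doubled this process. Lemma \ref{WY}, Proposition \ref{stable} and \eqref{scales} give
\[
\E^\Pi[W_T^{r,u};\ \mathcal A,\ S\le\zeta,\ r\in\mathcal S]\lesssim e^{-cn/r}\big(h_+(s)+\Gamma^2s^{-c}\big)\lesssim e^{-cn/r}/G(n).
\]
After summing over $u$ and $r$, these terms also contribute $O(\sum_rB_re^{-cn/r})$. Dividing \eqref{avg} by $G(n)$ proves \eqref{claim}.
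\end{proof}

\subsection{The case of zero speed}
In this subsection $X_0=0$. For a small constant $\eps>0$, fixed in Lemma \ref{crude}, let $\pi_n$ be the infimum over admissible starts of the probability that the walk spends at least $\eps n^2$ steps in $[-4n,n)$ before $\tau_n$.

\begin{lemma}\label{conv}
If $\sum_{n\in\D}n\pi_n=\infty$, then $X_t/t\to0$ a.s.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the number of $x\in[-4n,n)$ with $L_{\tau_n}(x)>\eps n/10$. Lemma \ref{green} with $r=n$ gives
\[
\tfrac12\eps n^2\pi_n\le\sum_{-4n\le x<n}\E(L_{\tau_n}(x)-\eps n/10)^+\lesssim n\,\E\mathcal N .
\]
Call $i\ge1$ regular if $X_{\tau_{7ni}}\le7ni+n$. For regular $i$, let $\mathcal N_i$ be the variable $\mathcal N$ for the walk restarted and recentred at time $\tau_{7ni}$. Otherwise let $\mathcal N_i=0$. These variables count disjoint sets of sites and are bounded by $5n$, and $\mathcal N_i$ is known at time $\tau_{7n(i+1)}$. By the strong law for martingales, a.s.
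\[
\sum_{i\le I}\mathcal N_i\ge cn\pi_n\,\#\{\text{regular }i\le I\}-o(I).
\]

Suppose that, for some $\gamma>0$, $X_t\ge\gamma t$ along an infinite sequence of times. At such a time take $I=\lfloor\gamma t/(7n)\rfloor-1$. By \eqref{slln}, at most $(2\eps_n+o(1))t/n$ indices $i\le I$ are irregular. So for each $n\ge n_0(\gamma)$, at least $c\gamma\pi_nt-o(t)$ sites have $L_t(x)>\eps n/10$. But
\[
t=\sum_xL_t(x)\gtrsim\sum_{n\in\D}n\,\#\{x:L_t(x)>\eps n/10\},
\]
which contradicts the hypothesis. Hence $\limsup X_t/t\le0$, and \eqref{slln} completes the proof.
\end{proof}

\begin{lemma}\label{launch}
Let $u$ be large and $m\in\D$. Condition on the past at a stopping time before $\tau_x$. Consider the number of cookies with $y_b\in[x,x+u)$ and $\ell_b\in[m,2m)$ that are eaten before $\tau_{x+u}$. Its mean is at least $cua_m/m$, and it is positive with probability at least $c\min(1,ua_m/m)$.
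\end{lemma}

\begin{proof}
In the support of each of $q_1,\dots,q_M,\nu$, choose one positive and one nonpositive step, all of size at most $B$. Starting from a record, use the positive step of $q_1$ until reaching a site $y$ at least $B$ further right. Then use the nonpositive steps in $[y,\infty)$ and the positive steps elsewhere. This path stays in $[y-B,y+B]$, so it soon empties some stack. There is therefore a fixed path of positive probability, with at most $K$ steps, that eats a cookie of every rank and stays between the record and $K$ sites to its right.

Choose $j$ with $q_j((-2m,-m])\ge a_m/(Mm)$. Say that a trial started at a record succeeds if the walk follows this path up to its first cookie of rank $j$, and this cookie has $\ell_b\in[m,2m)$. The conditional probability of success is at least $ca_m/m$. Start a trial at every $(K+1)$-th record in $[x,x+u-K)$. These trials are disjoint in time. By the second part of Lemma \ref{green} and Markov's inequality, there are at least $cu$ of them with probability at least $1/2$. This proves the first claim. Counting the trials up to the first success shows that the probability $P$ of some success satisfies $P\ge c(ua_m/m)(1/2-P)$. This proves the second.
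\end{proof}

For large $n\in\D$, place $k$ consecutive intervals of length $\lfloor n/(2k)\rfloor$ in $[n/2,n)$, starting at $n/2$. For $j\le k$, let $E_j$ be the event that in each of the first $j$ intervals a cookie with $\ell_b\in[n,2n)$ is eaten before the walk goes beyond that interval. The event $E_0$ is certain. We call the first such jump in each interval a \emph{long jump}. Each long jump lands in $(-2n,0)$. By Lemma \ref{launch}, given any past before $\tau_{n/2}$, the event $E_j$ has probability at least $ca_n^j$. The plantings formed by the possible long jumps satisfy $\sum_\Pi\P(\Pi)\lesssim a_n^j$.

\begin{lemma}\label{crude}
If $\eps$ is small enough, then $\pi_n\gtrsim a_n^k$ for large $n\in\D$, where $a_n^0=1$.
\end{lemma}

\begin{proof}
Let $\psi(x)=\Psi(2x/n)$, where $\Psi$ is smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Fix a planting $\Pi$ of $k$ possible long jumps. If all of them are made before $\tau_n$, the other increments of $\psi(X_t)$ up to $\tau_n$ add up to $k+1>\delta$.

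We bound these increments under $\P^\Pi$. For every $i$,
\[
\sum_y\big|\psi(y+i)-\psi(y)-i(\psi(y+1)-\psi(y))\big|+\sum_y(\psi(y+i)-\psi(y))^2\lesssim|i|(1\wedge|i|/n).
\]
So the cookies outside $\Pi$ have total conditional mean at most $\delta+o(1)$ and total conditional variance $o(1)$. Each free step has conditional mean and variance $O(n^{-2})$. By Lemma \ref{green}, the free steps from $(-\infty,-4n)$ contribute at most $C\sum_{x>4n}x\,\nu((x,\infty))=o(1)$ in absolute mean. Stop at $\tau_n$ or after $\eps n^2$ steps in $[-4n,n)$, and apply Chebyshev's inequality. The probability of making all planted jumps but fewer than $\eps n^2$ such steps before $\tau_n$ is at most $C\eps+o(1)$. Hence $\pi_n\ge(c-C\eps-o(1))a_n^k$.
\end{proof}

\begin{proposition}\label{nec}
If $\sum_{n\in\D}n\pi_n<\infty$, then \eqref{test} holds.
\end{proposition}

\begin{proof}
By Lemma \ref{crude}, $k\ge1$ and $\sum_{n\in\D}na_n^k<\infty$. So \eqref{poly} holds, and \eqref{Young} gives
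\begin{equation}\label{kth}
\sum_{n\in\D}n\,(nF(n))^k<\infty .
\end{equation}
Proposition \ref{trap} with $S=0$ and $\alpha\equiv1$ gives $\pi_n\gtrsim ne^{-\Lambda(n)}/\sum_{d\le n}e^{-\Lambda(d)}$. We have $e^{-\Lambda(n)}\gtrsim n^{-\delta}$. The denominator is bounded if $\delta>1$, and it is $n^{o(1)}$ if $\delta=1$. Thus $1\le\delta\le2$ would give $\pi_n\gtrsim1/n$. Therefore $\delta>2$.

\emph{Long jumps only.} On $E_{k-1}$, let $S$ be the time just after the $(k-1)$-th long jump, and let $\Pi$ be the planting formed by these jumps. Call $r\in[n/4,n/2]$ good if $\sup_{t\le\zeta}|\log W_t^{r,s_1}|\le1$. Sum Proposition \ref{stable} over the possible plantings. If $s_1$ is a large enough constant, this shows that $\P(E_{k-1},\ r\text{ is good})\gtrsim a_n^{k-1}$. For good $r$, Lemma \ref{left} gives $e^{-K_r(d)}\asymp w(d)/d$ for $1\le d\le r$. Proposition \ref{trap} with $\alpha_r=\one_{\{r\text{ is good}\}}$ now yields
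\begin{equation}\label{low1}
\pi_n\gtrsim a_n^{k-1}w(n)\Big(\sum_{d\le n}w(d)/d\Big)^{-1}.
\end{equation}
This proves \eqref{dy} when $\theta=0$.

\emph{One additional jump.} Now let $\theta>0$. On $E_{k-1}$ consider the pairs $(b,r)$ such that
\begin{itemize}
\item $b$ is eaten before $\tau_{n/2}$, and $3n/8\le y_b<n/2$;
\item $\ell_b\in[m_b,2m_b)$, with $m_b\in\D$ and $2\le m_b\le n/4$;
\item $y_b-m_b/2<r\le y_b$.
\end{itemize}
By Lemma \ref{launch} and the conditional lower bound on the probability of $E_{k-1}$, the expected number of pairs with $m_b=m$ is at least $cna_ma_n^{k-1}$.

For a pair $(b,r)$, let $\Pi$ consist of $b$ and the long jumps, so that $|\Pi|=k<\delta$. Call the pair good if $\sup_{t\le\zeta}|\log W_t^{r,s_1}|\le1$ and
\[
\mathcal U(r):=\sum_{b'\text{ eaten before }S}\Big(1\wedge\frac{\ell_{b'}}{1+|r-y_{b'}|}\Big)^{1+\theta/2}\le C_2 .
\]
For every planting, $\E^\Pi\mathcal U(r)\le C$, since the $\ell_{b'}$ are integrable. The possible plantings with $m_b=m$ have total probability $O(a_n^{k-1}na_m/m)$, and each allows $m/2$ values of $r$. Choose $s_1$ and $C_2$ large, and apply Proposition \ref{stable} and Markov's inequality. The expected number of good pairs with $m_b=m$ is then still at least $cna_ma_n^{k-1}$.

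For a good pair, Lemma \ref{left} gives $e^{-K_r(d)}\asymp(d\wedge m_b)w(d)/d$. We apply Proposition \ref{trap} with
\[
\alpha_r=\sum_{b:\ (b,r)\text{ is good}}\frac1{m_bw(m_b)} .
\]
Each good pair adds a term of order $w(n)/(nw(m_b))$ to the numerator. For the denominator, fix $x$ with $\alpha_x>0$ and a cookie $b$, and put $d=y_b-x$. If $d\le m_b$, the contribution of $b$ is $O(1)$, because $\sum_{i\le m}w(i)\lesssim mw(m)$. If $d>m_b$, it is at most
\[
C\frac{m_bw(d)}{d\,w(m_b)}\lesssim(m_b/d)^{1+\theta/2}.
\]
So the sum at $x$ is $O(\mathcal U(x))=O(1)$. Together with \eqref{low1}, this gives
\[
\pi_n\gtrsim a_n^{k-1}g_0(n),\qquad g_0(n)=w(n)\Big(1+\sum_{m\in\D,\ 2\le m\le n/4}\frac{a_m}{w(m)}\Big).
\]
Splitting $F$ into dyadic blocks and using $\sum_{i\le m}1/w(i)\asymp m/w(m)$, we get $g(n)\lesssim g_0(n)+nF(n/2)$. Since $a_n\le nF(n/2)$, \eqref{dy} follows from the last display and \eqref{kth}.
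\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
If \eqref{test} fails, then $X_t/t\to0$ a.s.\ by Proposition \ref{nec} and Lemma \ref{conv}.

Suppose that \eqref{test} holds. By Proposition \ref{finite} and translation, $\E L_\infty(x)\le C$ for all $x\ge0$ and all admissible starts. The expected number of jumps from $[0,\infty)$ to $(-\infty,0)$ is then finite. As $\sup_tX_t=\infty$, we conclude that $X_t\to\infty$ a.s.

Choose $B\ge1$ with $q_1(B)>0$, and start at $0$ with the first cookie removed at $-B,-2B,\dots$. For some $m$, this walk stays in $[-mB,\infty)$ with positive probability. After $m$ initial steps equal to $B$, the original walk sees the same environment on the corresponding half-line. Hence $\P(X_t\ge0\text{ for all }t)>0$.

Let $R_1<R_2<\cdots$ be the times of the records below which the walk never returns. At a record, the stacks at and to the right of the walker are intact. The usual regeneration argument \cite{SZ} (see also \cite[Section 3]{CHN}) therefore shows that all $R_i$ are finite, and that the pairs $(R_{i+1}-R_i,\,X_{R_{i+1}}-X_{R_i})$, $i\ge1$, are i.i.d.

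By Lemma \ref{green}, the expected number of records in $[0,N]$ is at least $cN$ for large $N$. The same then holds for the points $X_{R_i}$, and the elementary renewal theorem gives $\E[X_{R_2}-X_{R_1}]<\infty$. So for a suitable $C$ and all large $i$,
\[
R_i\le\sum_{x<0}L_\infty(x)+\sum_{0\le x\le Ci}L_\infty(x).
\]
The first sum is a.s.\ finite. Fatou's lemma gives $\liminf R_i/i<\infty$ a.s., whence $\E[R_2-R_1]<\infty$. Since $X_{R_i}\le X_t<X_{R_{i+1}}$ for $R_i\le t<R_{i+1}$, we obtain
\[
\lim_{t\to\infty}\frac{X_t}t=\frac{\E[X_{R_2}-X_{R_1}]}{\E[R_2-R_1]}\in(0,\infty)\qquad\text{a.s.}\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The hypothesis gives $\sum_m(\delta-\delta_m)/m<\infty$, so $w(n)\asymp n^{-\theta}$. This settles the cases $\theta=0$ and $\theta=1/k$. For $\theta>0$ we have $g(n)\gtrsim n^{-\theta}+nF(n)$, so the other two conditions are necessary.

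If $0<\theta<1/k$ and the stated series converges, then $nF(n)\lesssim n^{-(1-\theta)/(k-1)}$. Since $(1-\theta)/(k-1)>\theta$, we get $\sum_ss^\theta F(s)<\infty$ and $g(n)\asymp n^{-\theta}$. If $\theta>1/k$, then \eqref{Young} gives $\sum_ng(n)^k\lesssim1+\sum_n(nF(n))^k$, and H\"older's inequality yields \eqref{test}.
\end{proof}

\end{document}
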